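# On the periodic turnpike phenomenon for integer boundary control with small switching costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider linear-quadratic control problems with one integer-valued input, finitely many continuous inputs and a fixed price for each switch. Suppose that the relaxed static optimum is not an admissible value. Under a frequency condition we prove that, for every sufficiently small price, the best periodic control is exactly a square wave. This wave is a turnpike: the squared deviations of the optimal dwell times from those of the wave have a sum that is bounded independently of the horizon. The result covers finite-dimensional systems of any relative degree and boundary control of $2\times2$ hyperbolic systems. In the hyperbolic case the period locks to the round-trip time of the characteristics, and two waves can tie for exceptional prices. We verify the frequency condition for a linear gas pipeline model of arbitrary length.

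AMS: 35L04, 49N10, 49N20, 90C11

## 1 Introduction

Valves and compressors in transportation networks have finitely many settings, and each change of setting has a cost. Gugat and Hante [8] studied the turnpike phenomenon for such controls at the boundary of a $2\times2$ hyperbolic system. Their switching penalty is $\nu T\operatorname{Var}(u_+)$, where $T$ is the horizon and $\nu$ is so large that optimal controls never switch. They obtain a static turnpike and ask whether a turnpike exists for smaller penalties.

We consider a small price $\gamma$ per switch that does not grow with $T$. If the desired operating point lies between two admissible values, the control has to switch throughout the time interval, and no static turnpike exists. In practice one then uses pulse-width modulation, that is, equal pulses at equal distances. We prove that this pattern is exactly optimal, and that optimal controls on long horizons follow it.

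Static turnpikes are surveyed in [15]. Recent exponential estimates for hyperbolic boundary control are given in [9, 17], and static turnpikes for discrete-time mixed-integer problems in [6]. Periodic turnpikes are known for periodic data [16], and optimal periodic operation has been studied under the assumption of dissipativity with respect to a given orbit [18]. Our data do not depend on time. The optimal orbit has to be identified, and the dissipation inequality has to be proved.

After elimination of the state and the continuous controls, this is a crystallization problem on the line. Periodicity of minimizers is known for Coulomb-type kernels [12, 2]. Giuliani, Lebowitz and Lieb [7] proved it for reflection positive kernels, and for perturbations whose range is shorter than the pulses. See [5] for related point configurations. The kernels of control systems are in general not reflection positive, and their range is much longer than the pulses. In the closing discussion of [7] it is conjectured that simple periodicity holds at small surface tension for kernels of positive type. We prove the infinite-volume form of this conjecture for kernels whose Fourier transform is positive and has a power-law tail (Remark 2). Hyperbolic systems add a further difficulty: each pulse interacts at leading order with its echo, which returns after a number of periods that is unbounded as $\gamma\to0$.

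Several tools are borrowed. The zero counting in Lemma 1 follows the theory of extremal perfect splines [13, 11], and we claim no novelty for its two-valued case. Lemma 2 combines an interpolating minorant, as in [4], with a continuous form of Hubbard's convexity argument [10]. Lemma 7 adapts the gradient estimate of [8].

Section 2 states the problem and the results. Section 3 treats the problem obtained in the limit $\gamma\to0$, and Section 4 proves the theorems. Section 5 is devoted to gas pipelines, and Section 6 lists open questions.

## 2 Problem definition and main results

### 2.1 The hyperbolic system

Let $D=\operatorname{diag}(d_+,d_-)$ with $d_-<0<d_+$, and let $M=(m_{\pm\pm})$ be a real $2\times2$ matrix. Both are smooth functions of $x\in[0,L]$. Consider
$$r_t+Dr_x=Mr,\qquad r_+(t,0)=u_+(t),\quad r_-(t,L)=u_-(t),\quad r(0,\cdot)\in L^2. \tag{1}$$
As in [8], we assume a Lyapunov condition: for some smooth positive diagonal matrix $W(x)$,
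$$(WD)'+WM+M^\top W\ \text{ is negative definite on }[0,L]. \tag{2}$$
Given $\lambda\in(0,1)$, $R^\flat\in\mathbb R^2$ and a finite set $\mathcal F\subset\mathbb R$, we minimize
$$\int_0^T(1-\lambda)\big|(r_+(t,L),r_-(t,0))-R^\flat\big|^2+\lambda(u_+^2+u_-^2)\,dt+\gamma\operatorname{Var}(u_+) \tag{3}$$
subject to $u_+(t)\in\mathcal F$. This is the integer problem of [8] with $\nu T=\gamma$.

### 2.2 A general problem with an integer constraint

Let $u$ take values in $\mathcal F$ and $v$ in $\mathbb R^q$, $q\ge0$. The output $y=y_0+\mathcal H_1u+\mathcal H_2v$ takes values in a real Hilbert space. Here $\mathcal H_1,\mathcal H_2$ are causal time-invariant operators whose transfer functions $H_1,H_2$ are bounded and analytic in a half-plane $\operatorname{Re}\zeta>-\alpha_0$, with $\alpha_0>0$. We assume $e^{\alpha_0t}y_0\in L^2(0,\infty)$. The dynamic problem is
$$V(T)=\min J_T(u,v),\qquad J_T(u,v)=\int_0^T|y-y^\flat|^2+|v|^2\,dt+\gamma\operatorname{Var}(u). \tag{4}$$
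Minimizers exist by Helly's theorem and convexity in $v$. Define
$$\Phi(\omega)=\big[H_1^*(I+H_2H_2^*)^{-1}H_1\big](i\omega).$$
We make three assumptions.

**(A1)** For some $\Phi_\infty\ge0$, the function $K=\Phi-\Phi_\infty$ is positive on $\mathbb R$. If $\Phi_\infty=0$, then $\mathcal F$ has two elements.

**(A2)** There are $s>1/2$, $\tau>0$ and $A>|B|$ such that for $|\omega|\ge1$
$$K(\omega)=\frac{A+B\cos\tau\omega}{|\omega|^{2s}}+\sum_{|k|\le k_0}e^{ik\tau\omega}b_k(\omega),\qquad b_k^{(j)}(\omega)=o(|\omega|^{-2s-j}),\quad 0\le j\le4, \tag{5}$$
as $|\omega|\to\infty$. Either $B=0$ and $k_0=0$ (*no echo*), or $B\neq0$ and $k_0\ge1$ (*echo*).

For $u$ between adjacent elements $f<f'$ of $\mathcal F$, the relaxed static cost is
$$\min_v\big(|H_1(0)u+H_2(0)v-y^\flat|^2+|v|^2\big)+\Phi_\infty(u-f)(f'-u).$$
It is strictly convex on $\operatorname{conv}\mathcal F$ because $K(0)>0$. Let $m$ be its minimizer and $\upsilon$ its minimum.

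**(A3)** $m\notin\mathcal F$.

After an affine change of $u$, the elements of $\mathcal F$ adjacent to $m$ are $0$ and $1$, and $m\le1/2$. We use this normalization throughout.

### 2.3 Main results

The *square wave* $(p,l)$ is the $p$-periodic function that equals $1$ on $[0,l)$ and $0$ on $[l,p)$. Put $\varphi_0=1/2$ if $B>0$ and $\varphi_0=0$ otherwise. Define
$$c(\varphi)=\sum_{n\ne0}\frac{A+B\cos2\pi n\varphi}{|2\pi n|^{2s}}\,\frac{\sin^2\pi nm}{(\pi n)^2},\qquad c_*=c(\varphi_0),\qquad \varepsilon=\Big(\frac{\gamma}{sc_*}\Big)^{1/(2s+1)}.$$
Let $e_\gamma$ be the infimum of the long-run average cost over all periodic pairs $(u,v)$, of arbitrary period.

**Theorem 1.** *Assume (A1)–(A3). There is $\gamma_0>0$ such that $e_\gamma$ is attained for every $\gamma\in(0,\gamma_0)$. Up to translation, the integer components of the minimizers form a set $\mathcal W_\gamma$ of one or two square waves. Without echo there is exactly one. With echo there is exactly one, except for at most countably many $\gamma$. For $(p,l)\in\mathcal W_\gamma$ and $\gamma\to0$,*
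$$p=\varepsilon(1+o(1)),\qquad l/p=m+O(\varepsilon^{2s}),\qquad e_\gamma=\upsilon+(2s+1)c_*\varepsilon^{2s}(1+o(1)).$$
*With echo, moreover, $\operatorname{dist}(\tau/p-\varphi_0,\mathbb Z)\to0$.*

Let $\hat u=1$ where $u\ge1$ and $\hat u=0$ elsewhere. The maximal intervals $[a_j,a_j+l_j)$ on which $\hat u=1$ are the *pulses*. The interval $[a_j,a_{j+1})$ is the $j$-th *cell*, and $p_j=a_{j+1}-a_j$ is its length.

**Theorem 2.** *Assume (A1)–(A3), and fix $\gamma\in(0,\gamma_0)$ and $\alpha>0$. There is a constant $C$ such that the following holds for all $T\ge1$ and all solutions $(u,v)$ of (4).*

1. *$|V(T)-e_\gamma T|\le C$, and $u=\hat u$ outside a set of measure at most $C$.*
2. *There are $(p_j^\circ,l_j^\circ)\in\mathcal W_\gamma$, changing with $j$ at most $C$ times, such that the cells inside $(0,T)$ satisfy*
$$\sum_j|p_j-p_j^\circ|^2+|l_j-l_j^\circ|^2\le C.$$
3. *Let $\delta(t)$ be the minimum of $\int_0^Te^{-\alpha|t-t'|}(|u-u^\circ|^2+|v-v^\circ|^2)\,dt'$ over all optimal periodic pairs $(u^\circ,v^\circ)$, including their translates. Then $\int_0^T\delta(t)^2dt\le C$.*

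**Theorem 3.** *Under (2), problem (3) has the form (4), and the expansion (5) holds with some real $A,B$ and*
$$s=1,\qquad \tau=\int_0^L\Big(\frac1{d_+}+\frac1{|d_-|}\Big)dx,\qquad \Phi_\infty=\lambda+(1-\lambda)\exp\int_0^L\frac{2m_{++}}{d_+}dx.$$
*If $K>0$, $A>|B|>0$ and (A3) holds, then Theorems 1 and 2 apply. If $\mathcal O_\gamma$ is the union of the optimal periodic state orbits, the optimal states satisfy*
$$\int_0^T\operatorname{dist}_{L^2}(r(t,\cdot),\mathcal O_\gamma)^4\,dt\le C$$
*with $C$ independent of $T$.*

**Example 1.** Let $\dot x=\mathsf Ax+\mathsf bu+\mathsf Bv$ with a Hurwitz matrix $\mathsf A$, and let the running cost be $|\mathsf Cx-y^\flat|^2+\lambda u^2+|v|^2$ with $\lambda>0$. Suppose that $\mathsf C(i\omega-\mathsf A)^{-1}\mathsf b\ne0$ for all real $\omega$. Then $K=\Phi-\lambda$ is positive, even, rational and tends to zero. Hence (A1) and (A2) hold without echo, whatever the dimension and the relative degree.

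**Remark 1.** If $m\in\mathcal F$, Jensen's inequality shows that the constant control $m$ has the least average cost. The condition $K\ge0$ is necessary for Theorem 1. Indeed, if $K(\omega)<0$ for some $\omega\neq0$, binary approximations of $m+\eta\cos\omega t$ have average cost below $\upsilon$ by a fixed amount when $\eta$ is small and $\gamma\to0$.

**Remark 2.** The proof of Theorem 1 concerns the functional $\iint k(t-t')(u(t)-m)(u(t')-m)+\gamma\operatorname{Var}(u)$, where $\hat k=K$. It uses only that $K$ is even, positive, of class $C^4$ and satisfies (A2). Without echo it also applies when the mean of $u$ is prescribed, as in [7]; see Step 3 of the proof of Lemma 6.

## 3 Analysis for the limit problem

For a $P$-periodic function, sums, variations and integrals refer to one period. For a symbol $K=\hat k$ put
$$Q_K(f)=P\sum_{n\in\mathbb Z}K(2\pi n/P)|\hat f_n|^2=\int_0^P\!\!\int_{\mathbb R}k(t-t')f(t)f(t')\,dt'dt .$$
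A square wave with period $1/\nu$ and mean $\mu$ has energy per unit length
$$e_K(\nu,\mu)=K(0)\mu^2+\sum_{n\ne0}K(2\pi n\nu)\frac{\sin^2\pi n\mu}{(\pi n)^2}.$$
Fix a base point $(\nu_0,\mu_0)\in(0,\infty)\times(0,1)$, and let $T_K$ be the tangent plane of $e_K$ there. With $\bar f$ the mean of $f$, define the *excess*
$$X_K(f,N)=Q_K(f)-P\,T_K(N/P,\bar f).$$
It is linear in $K$. For the symbol $e^{-\theta\xi^2}$ of the heat kernel $G_\theta$ we write $Q^\theta,e^\theta,X^\theta$. We also put $\rho(x)=\min\{x^2,|x|\}$.

### 3.1 Square waves minimize Gaussian energies

We use Sturm's theorem [14, 1]: if $f\neq0$ is a periodic step function, then the number of zeros of $G_\theta*f$ is at most the number of sign changes of $f$. The inequality is strict if one of the zeros is multiple.

**Lemma 1.** *If $f$ is integer-valued, $\operatorname{Var}f\le2N$ and $\bar f\in(0,1)$, then $Q^\theta(f)\ge Pe^\theta(N/P,\bar f)$.*

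*Proof.* By Helly's theorem we may assume that $f$ is a minimizer for the given $P$, $N$ and $\bar f$. Let $t_1<\dots<t_J$ be its jump points and put $F=G_\theta*f$. Moving the jumps at fixed mean shows that $F$ has a common value $F_0$ at all $t_i$.

Thus $F-F_0$ has at least $J$ zeros, while $f-F_0$ has at most $J$ sign changes. By Sturm's theorem, the $t_i$ are the only zeros, they are simple, and $f-F_0$ changes sign at each of them. Since $\int(F-F_0)(f-F_0)>0$, the two functions have the same sign.

Suppose that $f$ jumps up by at least $2$ at $t_i$. Add $1$ on $(t_i-h,t_i)$ and subtract $1$ on $(t_i,t_i+h)$. This preserves the mean and the variation, and changes $Q^\theta$ by $-2F'(t_i)h^2+O(h^3)<0$. Downward jumps are treated in the same way. So all jumps have size one and cross the level $F_0$. Hence $f$ takes only the values $0$ and $1$.

Let $h_*$ be the least period of $f$, and let $0<h<h_*$. Where $f(\cdot+h)-f$ is nonzero, $F(\cdot+h)-F$ has the same sign. By Sturm's theorem the latter has only simple zeros, and their number equals the number of sign changes of the former. This number is therefore independent of $h$. For small $h$ it equals $J$.

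Now take $h_0=\min_i(t_{i+1}-t_{i-1})\le h_*$. For almost every $t$, we have $f(t+h_0)\ne f(t)$ exactly when $(t,t+h_0)$ contains a single jump. The set of $t$ for which this jump is $t_i$ is an interval, and it is empty for the minimizing $i$. So there are fewer than $J$ sign changes, which forces $h_0=h_*$. Thus $f$ is a square wave with at most $N$ pulses. The claim follows because $e^\theta$ decreases in $\nu$. ∎

### 3.2 A stability estimate

Let $p=1/\nu_0$, $l=\mu_0p$ and $b=p-l$. For a binary function let $b_j=p_j-l_j$ be the lengths of the *gaps* between the pulses.

**Lemma 2.** *For small $\theta>0$, every binary $f\not\equiv0$ with exactly $N\ge0$ gaps satisfies*
$$X^\theta(f,N)\ge c\sum_j\big[\rho(l_j-l)+\rho(b_j-b)\big].$$
*The constant $c>0$ is independent of $P$ and $N$, and locally uniform in $\theta$.*

*Proof.* Write $G=G_\theta$. For small $\theta$ we have $(-1)^jG^{(j)}>0$ on $[b/2,\infty)$ for $j\le4$. Put
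$$g_1(t)=\sum_{k\ge1}kG''(|t|+kp),\qquad g=G-(p-|\cdot|)_+*g_1 .$$
The function $g_1$ is convex and decreasing on $(0,\infty)$, so $\hat g_1\ge0$ by Pólya's criterion. Hence $\hat G-\hat g=4\xi^{-2}\sin^2(p\xi/2)\hat g_1\ge0$. Consequently $Q_{\hat G-\hat g}(f-\mu_0)\ge0$, with equality for the square wave $(p,l)$.

We have $g''(t)=G''(t)-g_1(t+p)-g_1(t-p)+2g_1(t)$. This vanishes for $t\ge p$, so $g=0$ there. For $b/2\le t<p$ it equals
$$\sum_{k\ge1}k\big[G''((k-1)p+t)-G''((k+1)p-t)\big]>0 .$$
For $0\le\sigma\le l$ let $L_\sigma$ be the tangent line to $g$ at $\sigma+b$. By convexity, $g\ge L_\sigma$ on $[b/2,\infty)$. On $[0,b/2]$ we have $g\ge G(b/2)-O(e^{-p^2/(5\theta)})$ and $L_\sigma=O(e^{-b^2/(5\theta)})$, so $g>L_\sigma$ there for small $\theta$. In particular, $\kappa_\sigma=g(\sigma)-L_\sigma(\sigma)\ge c>0$.

Use the mass $w=\int_0^tf$ as a coordinate. Suppose that the mass window $(w,w+\sigma)$ contains $n=n(w,\sigma)$ gaps. Its duration $\Delta(w,\sigma)$ is $\sigma$ plus the total length of these gaps. Then
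$$Q_{\hat g}(f)=2\iint g(\Delta)\,d\sigma\,dw,\qquad\int\Delta\,dw=\sigma P,\qquad\int n\,dw=\sigma N. \tag{6}$$
Define
$$\Gamma=g(\Delta)-L_\sigma(\Delta)+\kappa_\sigma(n-1)\quad(\sigma<l),\qquad \Gamma=g(\Delta)\quad(\sigma\ge l).$$
For $\sigma<l$ and $n=0$ we have $\Gamma=0$. In all other cases each of the terms $g-L_\sigma$, $\kappa_\sigma(n-1)$ and $g$ is nonnegative. For the square wave $(p,l)$, $\Gamma$ vanishes almost everywhere.

By (6), $Q^\theta(f)$ is therefore at least $2\iint\Gamma$ plus a linear function of $(P,\int f,N)$, with equality for that wave. Testing with nearby square waves identifies the linear function with the tangent plane. Thus $X^\theta\ge2\iint\Gamma$. It remains to bound this integral from below.

- A pulse with $l_j<l$ is counted by $n-1$ in every window that contains it. It contributes $\int_{l_j}^l\kappa_\sigma(\sigma-l_j)\,d\sigma\ge c(l-l_j)^2$.
- For $l_j>l$, the windows inside the pulse contribute $\int_l^{l_j}g(\sigma)(l_j-\sigma)\,d\sigma\ge c\rho(l_j-l)$.
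- For $\sigma<l/2$ we have $g(\Delta)-L_\sigma(\Delta)\ge c\rho(\Delta-\sigma-b)$. A gap between two pulses of length at least $l/2$ is the only gap in any such window that contains it. It contributes $c\rho(b_j-b)$.
- Gaps with $b_j>2b$ contribute $cb_j$ in any case, because $\Delta-\sigma-b$ is at least half their total length in the window.

Each remaining gap has bounded length and is adjacent to a pulse shorter than $l/2$, whose contribution pays for it. ∎

We approximate $|\xi|^{-2s}$ from below by
$$K_R(\xi)=\frac1{\Gamma(s)}\int_0^Re^{-\theta\xi^2}\theta^{s-1}d\theta,$$
where $\Gamma(s)$ is Euler's function.

**Lemma 3.** *Let $\theta_0>0$. There are $c,R_0>0$ such that for $R\ge R_0$, $N\ge1$ and every integer-valued $f$ with $\operatorname{Var}f\le2N$,*
$$X_{K_R}(f,N)\ge\max\Big\{0,\ c\int_{\theta_0/2}^{\theta_0}X^\theta(f,N)\,d\theta\Big\}.$$

*Proof.* Let $\tilde K=K_R-c\int_{\theta_0/2}^{\theta_0}e^{-\theta\xi^2}d\theta$. We show that $X_{\tilde K}\ge0$ for all large $R$ and all small $c\ge0$. For such parameters $\tilde K$ is a positive mixture of Gaussians.

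Let $\tilde e=e_{\tilde K}-\tilde K(0)\mu^2$, with tangent plane $\tilde T$ at the base point. By Lemma 1 it suffices to prove
$$\tilde K(0)(\mu-\mu_0)^2+1_{(0,1)}(\mu)\,\tilde e(\nu,\mu)\ge\tilde T(\nu,\mu)\qquad(\nu>0,\ \mu\in\mathbb R). \tag{7}$$
As $R\to\infty$ and $c\to0$, we have $\tilde K(0)\to\infty$. Since $s>1/2$, $\tilde e$ converges in $C^2_{\rm loc}$ to a function $\nu^{-2s}\psi(\mu)$ with $\psi(\mu_0)>0$.

Suppose that (7) fails along such a sequence. The limit of $\tilde T$ has negative slope in $\nu$, so the violating points have $\nu$ bounded and $\mu\to\mu_0$. They stay away from $\nu=0$, because $\tilde e$ dominates a multiple of $\tilde K(2\pi\nu)$ and $\tilde K$ is decreasing on $(0,\infty)$. Strict convexity of $\nu^{-2s}$ then gives $\nu\to\nu_0$. But the left side of (7) is eventually convex on a fixed neighborhood of $(\nu_0,\mu_0)$, so (7) holds there. This is a contradiction. ∎

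### 3.3 The interaction with the echo

Let $u,u'$ be binary and $P$-periodic, each with $N\ge1$ pulses. Put
$$S(u)=\sum_j\big[\rho(p_j-1)+\rho(l_j-m)\big],\qquad S'(u,u')=\sum_j\min\Big\{1,\min_i|a_j-a_i'-\varphi_0|^2\Big\}.$$
Let $X(u)=X_{K_R}(u,N)$ with base point $(1,m)$. In the echo case define
$$Y(u,u')=\begin{cases}Q_{K_R}(u-u'),&B<0,\\ Q_{K_R}(u+u'-1),&B>0,\ m=\frac12,\\ X_{K_R}(u+u',2N)\ \text{ with base point }(2,2m),&B>0,\ m<\frac12 .\end{cases}$$

**Lemma 4.** *For large $R$, with constants independent of $R$,*
$$X(u)\ge cS(u),\qquad Y(u,u')\ge\max\big\{0,\ cS'(u,u')-CS(u)-CS(u')\big\}.$$

*Proof.* The bound for $X$ and the inequality $Y\ge0$ follow from Lemmas 2 and 3.

Consider the first two cases of $Y$, and let $f$ be the argument of $Q_{K_R}$. Choose $\psi\in C_c^\infty(-1,1)$ with $\sum_k\psi(t+k)=e^{2\pi it}$. Call $j$ clean if all cells of $u$ and $u'$ that meet $[a_j-2,a_j+2]$ have parameters within $m/10$ of $(1,m)$. At most $C(S(u)+S(u'))$ indices are not clean.

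The clean points $a_j$ are $1/2$-separated. Since $K_R\ge c(1+\xi^2)^{-s}$, Sobolev's inequality gives
$$\sum_{j\text{ clean}}\Big|\int f(a_j+t)\psi(t)\,dt\Big|^2\le CQ_{K_R}(f).$$
Let $\varphi_j=a_j-a_i'$ be the difference nearest to $\varphi_0$. For clean $j$ we have $|\varphi_j-\varphi_0|\le0.6$. The integral then has modulus $\frac2\pi\sin(\pi m)\,|\sin\pi(\varphi_j-\varphi_0)|$, up to an error bounded by $C$ times the deviations of the nearby cells. This proves the claim in these cases.

In the third case let $f=u+u'$ and $O=\int uu'$. Replace each interval where $f=2$ by an interval twice as long with value $1$. This gives a binary function $\tilde f$ with the same mass and the same gaps, and with period $P+O$. Let $\tilde N\le2N$ be the number of gaps.

The durations of mass windows do not decrease. The first identity in (6), which holds for all $f\ge0$ and also for $G_\theta$, yields $Q^\theta(f)\ge Q^\theta(\tilde f)$. As $\theta\to0$, we have $e^\theta=\mu-2\nu\sqrt{\theta/\pi}$ near the base point, up to an error that is exponentially small in $C^1$. For small $\theta$ it follows that
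$$X^\theta(f,2N)\ge X^\theta(\tilde f,\tilde N)+\sqrt\theta\,\big(2N-\tilde N-O/2\big). \tag{8}$$
The closed pulses of $u$ and $u'$ intersect in exactly $2N-\tilde N$ components. Since $l_j\le1+C\rho(l_j-m)$, we get $O\le2N-\tilde N+CS(u)$.

A pulse $j$ of $u$ that meets no pulse of $u'$ is preceded by a gap of $f$, of length $\tilde b$ say. If this gap follows the pulse $i$ of $u'$, then $a_j-a_i'=l_i'+\tilde b$. If it follows a pulse of $u$, then $\tilde b=p_{j-1}-l_{j-1}$, which cannot be close to both $1-m$ and $\frac12-m$. In both cases the $j$-th term of $S'$ is at most $C\rho(\tilde b-\frac12+m)$ plus a multiple of one term of $S(u)+S(u')$. Each such term is used at most once. At most $2N-\tilde N$ pulses of $u$ remain. Now (8) and Lemmas 2 and 3 complete the proof. ∎

## 4 Analysis for small switching costs

### 4.1 An expansion that allows for defects

A *tuple* $\mathbf u=(u^0,\dots,u^{k_0})$ consists of binary $P$-periodic functions, each with $N\ge1$ pulses. The pulse data of $u^k$ carry an upper index $k$, which is omitted for $k=0$. Put
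$$\mathcal D_0(\mathbf u)=\sum_kS(u^k)+\sum_{k<k_0}S'(u^k,u^{k+1}).$$
For $k<k_0$ let $\pi_k(i)$ be the least index $i'$ that minimizes $|a_i^k-a_{i'}^{k+1}-\varphi_0|$, and let $\varphi_i^k=a_i^k-a^{k+1}_{\pi_k(i)}$. Given $j$, put $j_0=j$ and $j_{k+1}=\pi_k(j_k)$.

Fix a small $\eta>0$, depending only on $m$, $\varphi_0$ and $k_0$. We call $j$ *regular* if the following holds for every $k$: the cells $j_k-1$ and $j_k$ of $u^k$ have parameters within $\eta$ of $(1,m)$, and $|\varphi^k_{j_k}-\varphi_0|\le\eta$ if $k<k_0$. For regular $j$ define
$$x_j=\big(p_j;\ l^0_{j_0},\dots,l^{k_0}_{j_{k_0}};\ \varphi^0_{j_0},\dots,\varphi^{k_0-1}_{j_{k_0-1}}\big).$$
This vector is close to $Z_0=(1;m,\dots,m;\varphi_0,\dots,\varphi_0)$.

Two facts follow by induction on $k$, because the starting points involved are at least $1-\eta$ apart. First, $j\mapsto j_k$ is injective on the indices that satisfy the conditions at all levels below $k$. Second, $(j+1)_k=j_k+1$ if $j$ and $j+1$ are regular. So along a *run*, that is, a maximal interval of regular indices, the vectors $x_j$ determine the tuple.

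A *reference* assigns a vector $Z_j$ within $\eta$ of $Z_0$ to each regular $j$. It is required to be periodic and constant on runs. Put
$$\mathcal B=\sum_{j\text{ irregular}}(1+p_j),\qquad\mathcal D=\mathcal B+\sum_{j\text{ regular}}|x_j-Z_j|^2 .$$
We consider functionals
$$\mathcal Q(\mathbf u)=\sum_{k,k'}\int_0^P\!\!\int_{\mathbb R}h_{kk'}(t-t')(u^k(t)-m)(u^{k'}(t')-m)\,dt'dt+c_PP+c_NN+\sum_kc^k\!\int(u^k-m)$$
with continuous kernels. The norm $\|\mathcal Q\|$ is the sum of the numbers $\sup(1+|t|)^4|h_{kk'}(t)|$ and the moduli of the coefficients. It is assumed to be finite.

The *cell function* $\mathfrak q(Z)$ is the value of $\mathcal Q$ on the tuple with $N=1$ and $x_j=Z$. Define the remainder
$$\mathcal R=\mathcal Q(\mathbf u)-\sum_{j\text{ regular}}\big[\mathfrak q(Z_j)+\nabla\mathfrak q(Z_j)(x_j-Z_j)\big].$$

**Lemma 5.** *There are $C,c_2>0$, depending only on $m$, $\varphi_0$ and $k_0$, with the following properties.*

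*(a) Near $Z_0$ we have $\|\mathfrak q\|_{C^2}\le C\|\mathcal Q\|$. Moreover, $|\mathcal R|\le C\|\mathcal Q\|\,\mathcal D$.*

*(b) Suppose that $\mathfrak q(Z_0)=0$ and that $\mathcal Q\ge c_1\mathcal D_0$ on all tuples, with $c_1>0$. Then $\mathcal R\ge c_1c_2\mathcal D$ whenever $\max_j|Z_j-Z_0|$ is below a threshold that depends only on $\mathcal Q$ and $c_1$.*

*Proof.* (a) A dyadic partition splits the kernels into pieces supported in $[-r,r]$ and bounded by $C\|\mathcal Q\|r^{-4}$, where $r=1,2,4,\dots$. Include the linear terms in the first piece. It suffices to prove both bounds with constant $Cr^3$ for a piece bounded by $1$.

Choose $t_0$ that is not a switching point of the tuple $Z_0$ with $a_0=0$. We take $\eta$ small compared with its distance from these points. Write $\mathcal Q=\sum_jG_j$ by restricting $t$ to $[a_j+t_0,a_{j+1}+t_0]$ and assigning $c_N$ to each $j$. Then $|G_j|\le Cr(1+p_j)$.

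Call $j$ *good* if all indices within distance $2C_0r$ are regular, where $C_0$ is large and fixed. For good $j$ we have $G_j=\mathcal G\big((x_{j+i})_{|i|\le C_0r}\big)$. Here $\mathcal G$ is, apart from linear terms, a sum of $O(r)$ integrals of the kernels over rectangles of bounded size. The sides of these rectangles are affine functions of $O(r)$ coordinates, with bounded coefficients. Hence $\mathcal G$ is of class $C^2$, its value and first derivatives are $O(r)$, and its Hessian has norm $O(r^2)$. Since $\mathfrak q(Z)=\mathcal G(Z,\dots,Z)$, the first bound follows.

Write $\mathcal G(Z)$ and $\partial_i\mathcal G(Z)$ for the values at the constant sequence $Z$, so that $\nabla\mathfrak q=\sum_i\partial_i\mathcal G$. Shifting indices gives
$$\begin{aligned}\mathcal R={}&\sum_{j\text{ good}}\Big[G_j-\mathcal G(Z_j)-\sum_i\partial_i\mathcal G(Z_j)(x_{j+i}-Z_j)\Big]+\sum_{j\text{ not good}}G_j\\&-\sum_{\substack{j\text{ regular}\\ j\text{ not good}}}\mathcal G(Z_j)-\sum_i\sum_{\substack{j\text{ regular}\\ j-i\text{ not good}}}\partial_i\mathcal G(Z_j)(x_j-Z_j).\end{aligned} \tag{9}$$
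At most $Cr\mathcal B$ indices are not good. With Taylor's formula for the first sum, each of the four sums is $O(r^3\mathcal D)$.

(b) Here $o(1)$ refers to $\max_j|Z_j-Z_0|\to0$ and is uniform in the tuple. We deform $\mathbf u$ in two steps.

First apply to all $u^k$ the piecewise linear change of time with slope $\lambda_j=1/p(Z_j)$ on regular cells of $u^0$, and slope $1$ on the others. Then, for each regular $j$, move the endpoints of the pulses $j_k$ by the amounts that turn the rescaled tuple $Z_j$ into $Z_0$. These amounts are $o(1)$, and the adjacent intervals have lengths bounded below. So we obtain a tuple $\tilde{\mathbf u}$. Except within a bounded distance of irregular indices, its coordinates are
$$\tilde x_j=Z_0+\lambda_j(x_j-Z_j).$$
We use this formula to define $\tilde x_j$ for all regular $j$.

We claim that $\mathcal D_0(\tilde{\mathbf u})\ge2c_2\mathcal D$. For irregular $j$, consider the first level at which a condition fails. After the deformation, the offending quantity still deviates by more than $\eta/2$. By injectivity, each such quantity belongs to boundedly many $j$. Long cells are controlled by the linear growth of $\rho$. Thus $\mathcal B\le C\mathcal D_0(\tilde{\mathbf u})$. The formula for $\tilde x_j$ controls the rest of $\mathcal D$, apart from $O(\mathcal B)$ bounded terms.

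Let $\tilde{\mathcal R}$ be the remainder formed with $\tilde{\mathbf u}$, $\tilde x_j$, the reference $Z_0$ and the original set of regular indices. Since $\mathfrak q\ge0$, we have $\nabla\mathfrak q(Z_0)=0$. Therefore
$$\tilde{\mathcal R}=\mathcal Q(\tilde{\mathbf u})\ge2c_1c_2\mathcal D .$$
For each dyadic piece, (9) holds for $\tilde{\mathcal R}$ with the same index sets. Compare the two formulas. The brackets differ by $o(1)\sum_i|x_{j+i}-Z_j|^2$, because the Hessian of $\mathcal G$ is uniformly continuous. Every other term changes by $o(1)(1+p_j)$, because the kernels are uniformly continuous.

So the contribution of a piece to $\mathcal R-\tilde{\mathcal R}$ is $o(1)\mathcal D$. By the proof of (a), it is also at most $C\|\mathcal Q\|r^{-1}\mathcal D$. Dominated convergence gives $\mathcal R-\tilde{\mathcal R}=o(1)\mathcal D$. ∎

### 4.2 The periodic problem

We measure time in units of $\varepsilon$. Put $\Lambda=\tau/\varepsilon$ and $K_\varepsilon(\xi)=\varepsilon^{-2s}K(\xi/\varepsilon)$, and define
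$$\mathcal E(u)=Q_{K_\varepsilon}(u-m)+\varepsilon^{-2s}\Phi_\infty\int u(u-1)+sc_*\operatorname{Var}(u).$$

**Lemma 6.** *For small $\varepsilon$ there are a number $e_*$, a constant $c_\varepsilon>0$, and a set $\mathcal W$ of one or two square waves with energy $e_*$ per unit length, such that the following holds. Let $u$ be $P$-periodic and $\mathcal F$-valued, with finite variation. If $\hat u$ is constant, then $\mathcal E(u)-e_*P\ge P$. Otherwise there are $(p_j^\circ,l_j^\circ)\in\mathcal W$, changing $N^\circ$ times per period, with*
$$\mathcal E(u)-e_*P\ge c_\varepsilon\Big(\|u-\hat u\|_{L^1}+N^\circ+\sum_j\big[\rho(p_j-p_j^\circ)+\rho(l_j-l_j^\circ)\big]\Big). \tag{10}$$
*Without echo, $\mathcal W$ has one element. As $\varepsilon\to0$, we have $e_*\to(2s+1)c_*$, and the waves satisfy $p\to1$ and $l/p=m+O(\varepsilon^{2s})$. With echo they also satisfy $\operatorname{dist}(\Lambda/p-\varphi_0,\mathbb Z)\to0$.*

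*Proof.* We first choose $R$ large and then $\varepsilon$ small. The symbol $o(1)$ refers to $\varepsilon\to0$ with $R$ fixed. Constants do not depend on $\varepsilon$ or $u$, and those that multiply $\delta_R$ below do not depend on $R$. Until Step 6, $u$ is binary and not constant, and $u^k=u(\cdot+k\Lambda)$.

**Step 1: splitting the symbol.** Let $\chi$ be smooth and even with values in $[0,1]$, equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge2$. Put
$$K^{\rm mod}=(A+B\cos\Lambda\xi)K_R,\qquad K^{\rm high}=\chi\,(K_\varepsilon-K^{\rm mod}),\qquad K^{\rm low}=(1-\chi)(K_\varepsilon-K^{\rm mod}).$$

Up to a linear combination of $P$, $N$ and $\int(u-m)$ whose coefficients do not depend on $\varepsilon$, the form $Q_{K^{\rm mod}}(u-m)$ equals
$$\mathcal M(\mathbf u)=\frac{A-|B|}{k_0+1}\sum_kX(u^k)+\frac{|B|}{2k_0}\sum_{k<k_0}Y(u^k,u^{k+1}).$$
The second sum is absent without echo. The functional $\mathcal M$ does not depend on $\varepsilon$, and its cell function $\mathfrak m$ vanishes at $Z_0$. By Lemma 4, $\mathcal M\ge c_1\mathcal D_0$ on all tuples, with $c_1$ independent of $R$.

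By (5), $K^{\rm high}=\sum_{|k|\le k_0}e^{ik\Lambda\xi}\hat h_k(\xi)$. The derivatives of $\hat h_k$ up to order four have $L^1$ norm at most $\delta_R+o(1)$, where $\delta_R\to0$ as $R\to\infty$. So $Q_{K^{\rm high}}(u-m)$ is a functional of $\mathbf u$ with norm at most $C\delta_R+o(1)$.

For small $\varepsilon$ we have $K^{\rm low}\ge0$. Indeed, $|\xi|^{2s}K_R$ is bounded away from $1$ on $[-2,2]$. So (5) gives $K_\varepsilon\ge K^{\rm mod}$ there once $|\xi|/\varepsilon$ exceeds a constant. For smaller $\xi$ we have $K_\varepsilon\ge c\varepsilon^{-2s}$, while $K^{\rm mod}$ is bounded.

The number $K_0=K^{\rm low}(0)$ has the order $\varepsilon^{-2s}$. The kernel of $K$ is $O((1+|t|)^{-4})$, so the kernel $k$ of $K^{\rm low}$ satisfies
$$\int|k|\le CK_0,\qquad\int|t|\,|k(t)|\,dt\le C\Lambda K_0. \tag{11}$$

**Step 2: the best square wave.** For $z=(p,l,\varphi)$ near $z_0=(1,m,\varphi_0)$ put $Z(z)=(p;l,\dots,l;\varphi,\dots,\varphi)$. Call $z$ *admissible* if $\Lambda-\varphi\in p\mathbb Z$. Without echo we omit $\varphi$, and every $z$ is admissible.

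Let $\mathfrak e(z)$ be the cell function of $Q_{K^{\rm mod}}+Q_{K^{\rm high}}+2sc_*N$ at $Z(z)$, plus the convex term $K_0(l-mp)^2/p$. For admissible $z$, this is the energy $\mathcal E$ of one period of the wave $(p,l)$.

Since $\mathcal M\ge c_1\mathcal D_0$, the Hessian of $\mathfrak m$ at $Z_0$ is positive definite, uniformly in $R$. For large $R$ there is thus a small closed ball $U$ around $z_0$ on which $\mathfrak e$ is strongly convex, uniformly for small $\varepsilon$. Define
$$e_*=\min\{\mathfrak e(z)/p:\ z\in U\text{ admissible}\},\qquad\mathfrak f=\mathfrak e-e_*p.$$
Let $z_*=(p_*,l_*,\varphi_*)$ minimize $\mathfrak f$ on all of $U$. Let $\mathcal W$ consist of the waves given by the admissible zeros of $\mathfrak f$.

As $\varepsilon\to0$, we have $K_0\to\infty$, and the rest of $\mathfrak e$ converges in $C^2$. On the plane $l=mp$ the limit is $p^{2s+1}c(\varphi/p)+2sc_*$. Since $c'(\varphi_0)=0$, this strictly convex function has the tangent $(2s+1)c_*p$ at $z_0$. The plane contains admissible points that tend to $z_0$. It follows that
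$$e_*\to(2s+1)c_*,\qquad z_*\to z_0,\qquad\mathfrak f(z_*)\to0,\qquad\nabla\mathfrak f(z_*)=0.$$

**Step 3: the basic inequality.** With $m_*=l_*/p_*$, write
$$\mathcal E(u)-e_*P=\mathcal M(\mathbf u)+\mathcal N(\mathbf u)+Q_{K^{\rm low}}(u-m_*).$$
Here $\mathcal N$ is the high-frequency functional plus a linear combination of $P$, $N$ and $\int(u-m)$. If $\mathfrak q$ is the cell function of $\mathcal M+\mathcal N$, then
$$\mathfrak f(z)=\mathfrak q(Z(z))+K_0(l-m_*p)^2/p. \tag{12}$$
At $z_*$, the values and gradients of $\mathfrak f$, of $\mathfrak m\circ Z$ and of the last term in (12) are $o(1)$. The value and the gradient of the linear part of $\mathcal N$ determine its three coefficients. Hence $\|\mathcal N\|\le C\delta_R+o(1)$.

Put $c_3=c_1c_2/2$. For large $R$ and references $Z_j=Z(z_j)$ with $\max_j|z_j-z_0|=o(1)$, Lemma 5 gives
$$\mathcal E(u)-e_*P\ge\sum_{j\text{ regular}}\big[\mathfrak q(Z_j)+\nabla\mathfrak q(Z_j)(x_j-Z_j)\big]+Q_{K^{\rm low}}(u-m_*)+c_3\mathcal D. \tag{13}$$

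Without echo we have $\mathfrak f(z_*)=0$, and we take $z_j=z_*$. The sum in (13) vanishes, so $\mathcal E(u)-e_*P\ge c_3\mathcal D$. This is (10).

If the mean of $u$ is prescribed to be $m$, we minimize over $U\cap\{l=mp\}$ in Step 2. We then add to $\mathcal E$ the multiple of $\int(u-m)=0$ that makes $\nabla\mathfrak f(z_*)$ vanish, and the same argument applies.

**Step 4: the locked waves.** From now on there is an echo, and $z_*$ need not be admissible. The admissible points lie on the planes $\Pi_n=\{np+\varphi=\Lambda\}$. Put $d_n=|np_*+\varphi_*-\Lambda|$ and $\beta=\Lambda^{-3/4}$. Call $n$ *near* if $d_n\le\Lambda^{1/4}$, and *far* otherwise.

For near $n$, the line $\{(tp_*,tl_*,\varphi_*)\}$ meets $\Pi_n$ within distance $Cd_n/\Lambda$ of $z_*$. The last term of (12) vanishes on this line, and the first has bounded Hessian. So the minimizer $z^{(n)}$ of $\mathfrak f$ on $\Pi_n\cap U$ satisfies
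$$0\le\mathfrak f(z^{(n)})\le\mathfrak f(z_*)+Cd_n^2/\Lambda^2 .$$
Some $n$ has $d_n\le1$. Together with strong convexity, this gives
$$\mathfrak f(z_*)\ge-C\Lambda^{-2},\qquad|z^{(n)}-z_*|\le C\beta. \tag{14}$$

Every admissible zero of $\mathfrak f$ is within $C/\Lambda$ of $z_*$, so it equals $z^{(n)}$ for a near $n$. Two such zeros have consecutive indices. Otherwise the segment between them would contain an admissible point with $\mathfrak f<0$. So $\mathcal W$ has at most two elements.

By Lagrange's rule, $\nabla\mathfrak f(z^{(n)})=f_n\,(n,0,1)$ for a number $f_n$. Let $\kappa_n=K_0(l/p-m_*)$, evaluated at $z^{(n)}$. The gradient of $\mathfrak q\circ Z$ vanishes at $z_*$, so it is $O(\beta)$ at $z^{(n)}$. The $l$-component and then the $p$-component of Lagrange's rule yield
$$|\kappa_n|\le C\beta,\qquad|f_n|\le C\beta/\Lambda. \tag{15}$$

**Step 5: removing the linear terms.** All maps $\pi_k$ equal one map $\pi$, and $n_j=\pi(j)-j$ is constant on runs. By definition,
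$$\Lambda-\varphi_j=\sum_{i=j}^{j+n_j-1}p_i. \tag{16}$$
In (13) we choose $z_j=z^{(n_j)}$ if $n_j$ is near, and $z_j=z_*$ if $n_j$ is far.

Call a regular index *exceptional* if an irregular index lies within distance $4(k_0+1)\Lambda$. There are at most $C\Lambda\mathcal B$ exceptional indices. For any other regular $j$ we have $n_j\le2\Lambda$, and $\pi(j),\dots,\pi^{k_0}(j)$ lie in the run of $j$. For any set $I$ of at most $C\Lambda\mathcal B$ regular indices, the Cauchy–Schwarz inequality gives
$$\sum_{j\in I}\beta\big(|x_j-Z_j|+\beta\big)\le C\Lambda^{-1/4}\mathcal D. \tag{17}$$

*(i) Delayed coordinates.* In the sum in (13), replace the coordinate $l_{\pi^k(j)}$ of $x_j$ by $l_j$. The error is
$$\sum_{j\text{ regular}}g(z_j)\big[(l_{\pi^k(j)}-l_*)-(l_j-l_*)\big],$$
where $g$ is a partial derivative of $\mathfrak q$, composed with $Z$. It is Lipschitz, and $|g(z_j)|\le C\delta_R+o(1)$.

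Substitute $i=\pi^k(j)$ in the first part. By injectivity, at most $2\mathcal B$ terms are unmatched. The matched terms are $(g(z_j)-g(z_i))(l_i-l_*)$, and they vanish unless $j$ is exceptional. By (14) and (17), the error is at most $(C\delta_R+o(1))\mathcal D$. In the same way we replace $\varphi_{\pi^k(j)}$ by $\varphi_j$.

*(ii) Low frequencies.* Let $\kappa(t)=\kappa_{n_j}$ on regular cells with near $n_j$, and $\kappa=0$ elsewhere. Put $\sigma=K_0^{-1}k*\kappa-\kappa$. Since $Q_{K^{\rm low}}(u-m_*-\kappa/K_0)\ge0$,
$$Q_{K^{\rm low}}(u-m_*)\ge\int\Big(2\kappa(u-m_*)-\frac{\kappa^2}{K_0}\Big)+2\int\sigma\,(u-m_*)-\int\frac{\kappa\sigma}{K_0}. \tag{18}$$
On a regular cell, the first integral equals the tangent of the last term of (12) at $z_j$, evaluated at $(p_j,l_j)$. On irregular cells it vanishes.

We have $\operatorname{Var}\kappa\le C\beta\mathcal B$. So (11) and (15) give
$$\|\sigma\|_\infty\le C\beta,\qquad\operatorname{Var}\sigma\le C\beta\mathcal B,\qquad\|\sigma\|_{L^1}\le C\beta\Lambda\mathcal B .$$
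On a regular cell, $u-m_*$ has integral $O(|x_j-Z_j|+\beta)$. Subtracting the cell average of $\sigma$ there, we bound the last two terms in (18) by
$$C\big(\operatorname{Var}\sigma+\|\sigma\|_{L^2}\mathcal D^{1/2}+\beta\|\sigma\|_{L^1}+\beta\mathcal B\big)\le C\Lambda^{-1/4}\mathcal D .$$

*(iii) The multipliers.* After (i) and (ii), each regular $j$ contributes the tangent of $\mathfrak f$ at $z_j$, evaluated at $(p_j,l_j,\varphi_j)$. This equals
$$\mathfrak f(z_j)+F_j(n_jp_j+\varphi_j-\Lambda),$$
where $F_j=f_{n_j}$ for regular $j$ with near $n_j$, and $F_j=0$ for all other $j$. By (16),
$$\sum_jF_j(n_jp_j+\varphi_j-\Lambda)=\sum_i(p_i-p_*)\Big(n_iF_i-\sum_{j\le i<j+n_j}F_j\Big).$$
The last factor is $O(\beta)$ by (15). It vanishes unless $i$ is irregular or exceptional. By (17), the sum is $o(1)\mathcal D$.

*(iv) Far indices.* Let $j$ be regular and not exceptional, with far $n_j$. Then (16) gives $|\sum_{j\le i<j+n_j}(p_i-p_*)|\ge\Lambda^{1/4}-1$. Hence
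$$\sum_{j\le i<j+n_j}|x_i-Z_i|^2\ge c\Lambda^{-1/2}.$$
Each $i$ occurs for at most $2\Lambda$ such $j$. So at most $C\Lambda^{3/2}\mathcal D$ regular indices have far $n_j$. By (14), their terms $\mathfrak f(z_*)$ add up to at least $-C\Lambda^{-1/2}\mathcal D$.

For large $R$ and small $\varepsilon$ we have proved
$$\mathcal E(u)-e_*P\ge\tfrac12c_3\mathcal D+\sum_{j\text{ regular},\ n_j\text{ near}}\mathfrak f(z^{(n_j)}). \tag{19}$$
There are finitely many near $n$, and $\mathfrak f(z^{(n)})>0$ unless $z^{(n)}$ gives a wave in $\mathcal W$. Take $(p_j^\circ,l_j^\circ)$ from $z_j$ when $j$ is regular and $z_j$ gives such a wave. For all other $j$ take a fixed element of $\mathcal W$. By (19) and (iv), the number of these other indices is at most $C_\varepsilon(\mathcal E(u)-e_*P)$. This proves (10).

**Step 6: general values.** Let $u$ be $\mathcal F$-valued. Then $\operatorname{Var}\hat u\le\operatorname{Var}u$ and $u(u-1)\ge c|u-\hat u|$.

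The kernel of $K^{\rm mod}+K^{\rm high}$ is bounded in $L^1$, uniformly in $\varepsilon$. The lower bound that we used for $Q_{K^{\rm low}}$, namely $0$ or (18), is affine in $u$ with a bounded coefficient. Replacing $u$ by $\hat u$ in these terms therefore costs at most $C\|u-\hat u\|_{L^1}$. For small $\varepsilon$, the term with $\varepsilon^{-2s}\Phi_\infty$ absorbs this. If $\Phi_\infty=0$, then $u=\hat u$.

If $\hat u$ is constant, then $\mathcal E(u)\ge K_\varepsilon(0)m^2P\ge(e_*+1)P$.

Finally, $\partial_l\mathfrak f=0$ at the optimal waves, so $K_0(l/p-m)$ is bounded. The other asymptotic statements follow from Step 2 and (14). ∎

### 4.3 From the periodic problem to the dynamic problem

Conjugation with exponential weights shows the following. A Fourier multiplier that is bounded and analytic in a strip around the real axis maps $L^2(j,j+1)$ to $L^2(i,i+1)$ with norm at most $Ce^{-c|i-j|}$. We call such operators *localized*.

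The operators $\mathcal H_i$ and their adjoints are localized. So is $(I+\mathcal H_2^*\mathcal H_2)^{-1}$, since by Cauchy's estimates $I+H_2(-\zeta)^\top H_2(\zeta)$ is uniformly invertible in a thin strip.

For $T$-periodic $u$, the best $T$-periodic continuous control is
$$v_u=-(I+\mathcal H_2^*\mathcal H_2)^{-1}\mathcal H_2^*(\mathcal H_1u-y^\flat).$$
Use Parseval's identity and $\Phi_\infty u^2=\Phi_\infty u(u-1)+\Phi_\infty u$, and complete the square in the mean of $u$. The cost of one period becomes
$$J^{\rm per}(u)=\upsilon T+Q_K(u-m)+\Phi_\infty\int u(u-1)+\gamma\operatorname{Var}u=\upsilon T+\varepsilon^{2s+1}\mathcal E(u(\varepsilon\,\cdot)). \tag{20}$$

**Proof of Theorem 1.** By (20) and Lemma 6, $e_\gamma=\upsilon+\varepsilon^{2s}e_*$, and the minimizers are exactly the translates of the waves in $\mathcal W_\gamma=\varepsilon\mathcal W$. Lemma 6 also gives the asymptotic formulas.

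The function $\gamma\mapsto e_\gamma$ is concave, and an optimal wave of period $p$ provides the supergradient $2/p$. Two optimal waves lie on different planes $\Pi_n$ within the small ball $U$, so their periods differ. Hence there can be two only at the countably many corners of $e_\gamma$. ∎

**Lemma 7.** *Let $T\ge1$ and let $(u,v)$ be feasible for (4). Extend $u$ periodically. Then*
$$J_T(u,v)\ge J^{\rm per}(u)+\tfrac12\|v-v_u\|^2_{L^2(0,T)}-C,$$
*with $C$ independent of $T$, $u$ and $v$.*

*Proof.* Since $u$ is bounded, $v_u$ and the periodic output $y_u$ are uniformly bounded in $L^2$ on unit intervals. The output of (4) for the pair $(u,v_u)$ is $y_u+\tilde y$, where $\|\tilde y\|_{L^2(i,i+1)}\le Ce^{-ci}$. The periodic extension adds at most one jump per period. So $J_T(u,v_u)=J^{\rm per}(u)+O(1)$.

On $\mathbb R$ we have $v_u+\mathcal H_2^*(y_u-y^\flat)=0$. Hence the gradient of $J_T(u,\cdot)$ at $v_u$ is
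$$2\mathcal H_2^*\big[1_{(0,T)}\tilde y-1_{\mathbb R\setminus(0,T)}(y_u-y^\flat)\big].$$
By localization, it is bounded in $L^2(0,T)$ independently of $T$. The quadratic part of $J_T(u,\cdot)$ dominates $\|v-v_u\|^2$, and Young's inequality finishes the proof. ∎

**Proof of Theorem 2.** Testing with an optimal periodic pair gives $V(T)\le e_\gamma T+C$. For a solution $(u,v)$, Lemma 7 then yields
$$0\le J^{\rm per}(u)-e_\gamma T\le C,\qquad\|v-v_u\|_{L^2(0,T)}\le C,\qquad V(T)\ge e_\gamma T-C .$$
If $\hat u$ is constant, Lemma 6 bounds $T$, and the assertions are trivial. Otherwise the right side of (10) is bounded. A bound for $\sum\rho(\cdot)$ implies a bound for the sum of squares, so assertions 1 and 2 follow.

For assertion 3, let $g_j=|p_j-p_j^\circ|+|l_j-l_j^\circ|$, increased by $1$ if the comparison wave changes at $j$. Then $\sum g_j^2\le C$. In particular, the cell lengths and the number of cells per unit interval are bounded.

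Given $t$ in the cell $i$, let $u^\circ$ be the wave $(p_i^\circ,l_i^\circ)$ with a pulse starting at $a_i$. For $r\ge1$,
$$\|\hat u-u^\circ\|_{L^1(t-r,t+r)}\le Cr\sum_{|a_j-t|\le r+C}g_j .$$
Indeed, this is trivial unless the sum is small. If it is small, each of the $O(r)$ switching points is displaced by at most this sum.

The difference $v_u-v^\circ$ is a localized operator applied to $u-u^\circ$. Hence, for some $c>0$,
$$\delta(t)\le C\sum_{j\in\mathbb Z}e^{-c|a_j-t|}g_j+C\int_{\mathbb R}e^{-c|t-t'|}\big(|u-\hat u|+1_{(0,T)}|v-v_u|^2\big)dt'.$$
By Young's inequality for convolutions, both terms are bounded in $L^2(0,T)$. ∎

### 4.4 The frequency response of the hyperbolic system

**Proof of Theorem 3.** By (2), the function $\mathcal L=\int_0^Lr^\top Wr\,dx$ satisfies
$$\mathcal L'\le-c\,\mathcal L-c\big(r_+(t,L)^2+r_-(t,0)^2\big)+C(u_+^2+u_-^2). \tag{21}$$
Multiply (21) by $e^{2\alpha_0t}$, with $\alpha_0>0$ small, and integrate. This shows that the transfer matrix $\Sigma=(\Sigma_1,\Sigma_2)$ from $(u_+,u_-)$ to the outgoing traces is bounded and analytic for $\operatorname{Re}\zeta>-\alpha_0$. It also shows that the free response decays exponentially.

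So (3) has the form (4) with $u=u_+$ and $v=\sqrt\lambda\,u_-$, where $y$ consists of $\sqrt{1-\lambda}$ times the traces and of $\sqrt\lambda\,u_+$. We find
$$\Phi=\lambda+(1-\lambda)|\Sigma_1|^2-\frac{(1-\lambda)^2|\Sigma_1^*\Sigma_2|^2}{\lambda+(1-\lambda)|\Sigma_2|^2}. \tag{22}$$

The Laplace transform of (1) is $r_x=D^{-1}(M-\zeta)r$. We use the classical asymptotic diagonalization for a large parameter [3, Ch. 6]. In vertical strips, for large $|\zeta|$, this system has a fundamental matrix
$$\Big(I+\sum_{k=1}^6P_k(x)\zeta^{-k}+O(\zeta^{-7})\Big)\operatorname{diag}\Big(\exp\int_0^x\frac{m_{++}-\zeta}{d_+},\ \exp\int_x^L\frac{m_{--}-\zeta}{|d_-|}\Big)$$
with real matrices $P_k$.

Let $\tau_+=\int_0^Ld_+^{-1}$, $t_\pm=\exp\int_0^Lm_{\pm\pm}/|d_\pm|$ and $w=e^{-\zeta\tau}$. Multiply the first row of $\Sigma$ by $e^{\zeta\tau_+}$ and its second column by $e^{-\zeta\tau_+}$. This does not change (22). Solving the two boundary conditions shows that the new matrix has an expansion in powers of $\zeta^{-1}$ whose coefficients are real polynomials in $w$. It begins with
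$$\begin{pmatrix}t_++\dfrac{\alpha_1}\zeta+\dfrac{\alpha_2+\alpha_3w}{\zeta^2}+O(\zeta^{-3})&\dfrac{\alpha_4+\alpha_5w}\zeta+O(\zeta^{-2})\\[2ex]\dfrac{\alpha_6+\alpha_7w}\zeta+O(\zeta^{-2})&t_-w+O(\zeta^{-1})\end{pmatrix}$$
for some real $\alpha_i$.

Let $\zeta=i\omega$. Then $|\Sigma_1|^2$ equals $t_+^2$ plus $\omega^{-2}$ times an affine function of $\cos\tau\omega$, up to $O(\omega^{-3})$. Moreover,
$$\zeta\,\Sigma_1^*\Sigma_2=t_+(\alpha_4+\alpha_5w)-t_-(\alpha_6w+\alpha_7)+O(\omega^{-1}),$$
and the squared modulus of the main term is also affine in $\cos\tau\omega$.

So $\Phi-\Phi_\infty$ is the sum of $(A+B\cos\tau\omega)\omega^{-2}$, finitely many multiples of $e^{ik\tau\omega}\omega^{-j}$ with $3\le j\le6$, and a remainder. The remainder is analytic and $O(|\omega|^{-7})$ in a thin strip, for large $|\omega|$. By Cauchy's estimates its derivatives are $O(|\omega|^{-7})$ as well. This proves (5).

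Finally, apply (21) to the difference of the optimal state and an optimal periodic state. For small $\alpha$ this gives $\operatorname{dist}(r(t,\cdot),\mathcal O_\gamma)^2\le C(e^{-\alpha t}+\delta(t))$. The state estimate follows from Theorem 2. ∎

## 5 Application to gas pipeline operation

Consider the linear pipeline model
$$\varrho_t+q_x=0,\qquad q_t+\varrho_x=-2aq,$$
with unit speed of sound and a constant friction coefficient $a>0$. In the variables $r_\pm=q\pm\varrho$ it is system (1) with $d_\pm=\pm1$ and all entries of $M$ equal to $-a$. Condition (2) holds with $W=\operatorname{diag}(e^{-\mu x},e^{\mu x})$ if $\mu+2a>2a\cosh\mu L$. This is true for small $\mu>0$.

We check the frequency conditions for all $a>0$ and $L>0$. Let $E=e^{-2aL}$, so that $\Phi_\infty=\lambda+(1-\lambda)E$. By symmetry, $\Sigma$ has equal diagonal entries $\sigma_1$ and equal off-diagonal entries $\sigma_2$. For $\zeta=i\omega$, the solution with $r_+(0)=1$ and $r_-(L)=0$ satisfies $(|r|^2)'=-2a|r|^2+4a|r_-|^2$. Therefore
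$$|\sigma_1|^2=E(1+|\sigma_2|^2)+I,\qquad I=4a\int_0^Le^{-2a(L-x)}|r_-|^2dx>0 .$$

Let $\lambda\ge1/2$ and $Z=1+|\sigma_1|^2+|\sigma_2|^2$. Then (22) gives
$$\frac K{1-\lambda}\ge\frac{I+|\sigma_2|^2Z}{1+|\sigma_2|^2}-\frac{4|\sigma_1|^2|\sigma_2|^2}Z\ge\frac I{1+|\sigma_2|^2}>0,$$
because $Z^2\ge4|\sigma_1|^2(1+|\sigma_2|^2)$.

For large $\omega$ we have $\sigma_1=e^{-(a+i\omega)L}+O(\omega^{-1})$ and
$$r_-(x)=-\frac a{2i\omega}\big(e^{-(a+i\omega)x}-e^{(a+i\omega)(x-2L)}\big)+O(\omega^{-2}).$$
Insert this into (22), using $\sigma_2=r_-(0)$ and $|\Sigma_1|^2=E+(1+E)|\sigma_2|^2+I$. We obtain $\tau=2L$ and
$$A+B=(1-\lambda)a^2\Big(aLE+\frac{1-E^2}4\Big),\qquad B=\frac{(1-\lambda)(1-2\lambda)a^2E(1+E)}{2\Phi_\infty}.$$

So (A1) and (A2) hold with $B<0$ for every $\lambda\in(1/2,1)$. For every target that satisfies (A3) and every small $\gamma$, optimal operation has a periodic turnpike with
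$$p\sim\Big(\frac{12\gamma}{(A+B)\,m^2(1-m)^2}\Big)^{1/3}.$$
The round-trip time $2L$ is close to a whole number of periods, so pulses and echoes coincide.

The function $(1+\omega^2)K$ depends continuously on $\lambda$, uniformly in $\omega$, and it is bounded away from zero at $\lambda=1/2$. Hence (A1) and (A2) also hold for $\lambda$ slightly below $1/2$. There $B>0$, and each echo returns halfway between two pulses.

## 6 Conclusions

When switching is cheap and the relaxed optimum is fractional, the static turnpike is replaced by a periodic one. Under the frequency conditions (A1) and (A2), this turnpike is exactly a square wave. The search over all periodic switching patterns thus reduces to the choice of a period and a pulse width.

Our results do not cover intermediate switching prices, several integer inputs, or hyperbolic systems in the borderline case $B=0$. The turnpike estimates are of integral type, and their constants depend on $\gamma$. Pointwise rates remain open.
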